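\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bQ}{\mathbb{Q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A moving polymer in two and three dimensions]{Radius, Shape and Rotation of a Moving Polymer in Two and Three Dimensions}
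\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polymer, stochastic heat equation, self-intersection local time, renormalization, scaling limit.}
\subjclass[2020]{Primary, 60H15; Secondary, 60J55, 82D60.}

\begin{abstract}
Mueller and Neuman conjectured that their moving, weakly self-avoiding polymer of intrinsic length $J$ has radius about $J^{5/4}$ in the plane, when self-intersections are measured either by Varadhan's renormalized local time or by a mollified local time. We disprove both forms of the conjecture and find the exact asymptotics. With Varadhan's renormalization the radius is asymptotic to an explicit constant times $\beta^{1/2}J^2$, where $\beta$ is the inverse temperature. We also construct the renormalized model in three dimensions, and show that its radius is asymptotic to an explicit constant times $\beta J^3$. With a mollified local time the exponent is $5/3$ in every dimension $d\ge2$.

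For isotropic interactions we identify the scaling limit of the whole motion. It is a straight rod with a deterministic mass profile, whose center and direction are independent Brownian motions in $\R^d$ and on the sphere.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A long polymer chain is held together by its elasticity and pushed apart by the repulsion between its monomers. Finding the size that results from this competition is a basic problem in both physics and probability. Doi and Edwards \cite{DE} describe the physics, while den Hollander \cite{dH} and Madras and Slade \cite{MS} describe the mathematics.

Most rigorous work concerns a chain in equilibrium, modeled by a random walk or Brownian motion whose self-intersections are penalized. Flory's argument balances the two effects for a chain spread evenly over a ball. It predicts a radius of order $J^{3/(d+2)}$ for a chain of length $J$ in dimension $d\le4$. The linear growth for $d=1$ was established by Bolthausen \cite{Bol90} and by Greven and den Hollander \cite{GdH}. For $d\ge2$ even the definition of the continuum model is delicate, since the self-intersection local time is infinite. Varadhan \cite{Var} showed that in the plane it is enough to subtract the mean. In three dimensions this fails, and the polymer measure constructed by Westwater \cite{Wes80,Wes82} is singular with respect to Wiener measure; see also \cite{Bol93}.

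Mueller and Neuman \cite{MN} introduced a model in which the chain also moves. The chain solves the stochastic heat equation, and its law is weighted by the time integral of its self-intersection local time. For $d=1$ they proved that the radius is of order $\beta^{1/3}J^{5/3}$, up to logarithmic factors. Pan \cite{Pan} studied the analogous model for the damped wave equation and Chen \cite{Chen} a discrete version, again with values on the line. For $d=2$, Mueller and Neuman proposed two ways of defining the interaction. On the basis of Flory's argument they conjectured that the radius is about $J^{5/4}$ \cite[Conjecture 1.1]{MN}. We know of no earlier result on this conjecture, or on the model in three dimensions.

In this paper we determine the radius, shape and large-scale motion of the polymer for both interactions, in two dimensions and beyond. Flory's argument fails here because the chain does not fill a ball. It straightens into a rod, and its energy comes from collisions between nearby monomers.

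\subsection{Setup}

Let $d\ge2$, and let $u(t,x)\in\R^d$, for $t\ge0$ and $x\in[0,J]$, be the mild solution of
\begin{equation}\label{eq:she}
\partial_tu=\partial_x^2u+\dot W,\qquad
\partial_xu(t,0)=\partial_xu(t,J)=0,\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $\dot W$ is a vector of $d$ independent space-time white noises and $u_0$ is a deterministic continuous function. This is the random string of Funaki \cite{Fun83}. We write $P$ and $E$ for its law and expectation. Given an interaction $\Gamma_T$ and $\beta>0$, the polymer measure is
\[
dQ_T=\frac{1}{Z_T}e^{-\beta\Gamma_T}\,dP,\qquad Z_T=E\big[e^{-\beta\Gamma_T}\big].
\]
As in \cite{MN}, the center of mass is $\bar u(t)=J^{-1}\int_0^Ju(t,x)dx$ and the radius is
\[
R(T,J)=\left[\frac1{TJ}\int_0^T\int_0^J|u(t,x)-\bar u(t)|^2dxdt\right]^{1/2}.
\]

\emph{The renormalized models} (R2) \emph{and} (R3). Let $d=2$ or $d=3$ respectively, and put
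\[
q_s(z)=(\pi s)^{-d/2}e^{-|z|^2/s}.
\]
In equilibrium, $q_s$ is the density of an increment of the string over a length $s$. For a continuous path $w$ on $[0,J]$ and $\eps>0$, let
\[
H_\eps(w)=\int_0^J\!\!\int_0^Jq_\eps\big(w(x)-w(y)\big)dxdy,\qquad
c_\eps(J)=\int_0^J\!\!\int_0^Jq_{\eps+|x-y|}(0)dxdy,
\]
and
\begin{equation}\label{eq:Gamma}
\Gamma_T^\eps=\int_0^T\big[H_\eps(u(t,\cdot))-c_\eps(J)\big]dt,\qquad
\Gamma_T=\lim_{\eps\to0}\Gamma_T^\eps .
\end{equation}
Theorem \ref{th:exist} shows that the limit exists. For $d=2$, the integrand converges to Varadhan's renormalized self-intersection local time, so (R2) is the first model proposed in \cite{MN}.

\emph{The mollified model} (M). Let $d\ge2$ and let $\phi\ge0$ be a nonzero, compactly supported function in $L^2(\R^d)$. With $L_t^\phi(y)=\int_0^J\phi(u(t,x)-y)dx$ and $V(z)=\int\phi(y+z)\phi(y)dy$, set
\[
\Gamma_T=\int_0^T\!\!\int_{\R^d}L_t^\phi(y)^2dydt
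=\int_0^T\!\!\int_0^J\!\!\int_0^JV\big(u(t,x)-u(t,y)\big)dxdydt .
\]
For $d=2$ this is the second model proposed in \cite{MN}. The function $V$ is continuous, even and compactly supported, and $0\le V\le V(0)$. For $\ee\in\Sph$ let $\kappa(\ee)=\int_\R V(\sigma\ee)d\sigma$. This is a positive continuous function. Let $\kappa_*$ be its minimum and $\Sigma$ the set where the minimum is attained. In (R2) and (R3) we put $\Sigma=\Sph$.

\subsection{Statement of the main results}

\begin{theorem}\label{th:exist}
Let $d\in\{2,3\}$ and $T,J,\beta>0$. As $\eps\to0$, $\Gamma^\eps_T$ converges in $L^1(P)$, and $e^{-\beta\Gamma_T^\eps}\to e^{-\beta\Gamma_T}$ in $L^p(P)$ for every $1\le p<\infty$. In particular $Q_T$ is well defined and equivalent to $P$.
\end{theorem}

To each model we attach a length $r$ and a profile $U:[0,1]\to\R$ with $\int_0^1U=0$. Let $\Phi$ be the standard normal distribution function.
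\[
\begin{array}{lll}
\text{(R2)}\quad& r=\beta^{1/2}J^2,\quad& U(x)=\dfrac1\pi\Big[\Phi\big(\sqrt2\,\Phi^{-1}(x)\big)-\dfrac12\Big];\\[3mm]
\text{(R3)}& r=\beta J^3,& U(x)=\dfrac{6x^2-4x^3-1}{6\pi};\\[3mm]
\text{(M)}& r=\beta^{1/3}J^{5/3},\quad& U'\text{ minimizes }\displaystyle\int_0^1\Big(\frac{(g')^2}{2}+\frac{\kappa_*}{g}\Big)dx\text{ over }0\le g\in H^1_0 .
\end{array}
\]
Write $\|\cdot\|$ for the norm of $L^2[0,1]$, and let
\[
\rho=rJ^{-1/2}.
\]
In (R2) and (R3), the limit $\rho\to\infty$ may be taken along any sequence of pairs $(\beta,J)$. In (M) it means that $J\to\infty$ with $\beta$ and $\phi$ fixed.

\begin{theorem}\label{th:radius}
In each of the three models, and for all $\beta,J>0$, there is a number $R_\infty=R_\infty(\beta,J)$, independent of $u_0$, such that
\[
\lim_{T\to\infty}Q_T\big[\,|R(T,J)-R_\infty|>\eta\,\big]=0\qquad\text{for all }\eta>0 .
\]
As $\rho\to\infty$ we have $R_\infty\sim\|U\|\,r$. That is,
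\[
R_\infty\sim
\begin{cases}
\Big(\dfrac{\arcsin(2/3)}{2\pi^3}\Big)^{1/2}\beta^{1/2}J^2&\text{in {\rm(R2)}},\\[3mm]
\Big(\dfrac{17}{1260\,\pi^2}\Big)^{1/2}\beta J^3&\text{in {\rm(R3)}},\\[3mm]
\|U\|\,\beta^{1/3}J^{5/3}&\text{in {\rm(M)}, for every }d\ge2.
\end{cases}
\]
\end{theorem}

Thus the conjecture of \cite{MN} is false for both interactions, and the two interactions do not even have the same exponent. The next theorem describes the polymer itself.

\begin{theorem}\label{th:rod}
The following statements hold in each of the three models.

(i) Fix $\beta,J,t_0>0$. As $s\to\infty$ and $T-s\to\infty$, the law of $(u(s+t,\cdot)-\bar u(s))_{0\le t\le t_0}$ under $Q_T$ converges in total variation. The limit is the law of a process $u^*$ which does not depend on $u_0$, and $u^*-\bar u^*$ is stationary.

(ii) As $\rho\to\infty$,
\[
\inf_{\ee\in\Sigma}\ \sup_{0\le x\le1}\big|r^{-1}u^*(0,Jx)-U(x)\ee\big|\longrightarrow0\qquad\text{in mean square.}
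\]

(iii) In {\rm(M)}, suppose also that $\phi$ is radial. As $\rho\to\infty$,
\[
\big(r^{-1}u^*(Jr^2t,J\,\cdot\,)\big)_{t\ge0}\ \Longrightarrow\ \big(B_t+U(\cdot)\,\Theta_{t/\|U\|^2}\big)_{t\ge0}
\]
in the sense of finite-dimensional distributions of $C([0,1];\R^d)$-valued processes. Here $B$ is a standard Brownian motion in $\R^d$, and $\Theta$ is an independent stationary Brownian motion on $\Sph$ with generator $\frac12\Delta_{\Sph}$.
\end{theorem}

\begin{remark}
The rod changes direction on the time scale $JR_\infty^2$. This is of order $\beta J^5$ in {\rm(R2)}, $\beta^2J^7$ in {\rm(R3)}, and $\beta^{2/3}J^{13/3}$ in {\rm(M)}. A rigid body with Brownian translation and rotation also appears in Funaki's work \cite{Fun04} on particles at low temperature. There the rigidity is imposed by a potential with a preferred distance, whereas here it comes from repulsion.
\end{remark}

\begin{remark}
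The measure $Q_T$ is a Gibbs measure on space-time paths. It is not a dynamics for the equilibrium polymer measure, such as the one in \cite{AKLN}, and our results say nothing about the equilibrium exponents.
\end{remark}

\subsection{Outline of the proof}

For large $T$, the measure $Q_T$ is governed by the ground state of an Ornstein--Uhlenbeck operator perturbed by the interaction. We show that, as $\rho\to\infty$, the ground state concentrates on the minimizers of a functional $\int(\frac12|h''|^2+F(h'))$. Here $F(v)$ is the mean interaction per unit length of a Brownian path with drift $v$. There are four steps.
\begin{enumerate}
\item Shifting the string by the optimal profile gives a lower bound on the partition function (Section \ref{sec:lower}). The use of a shift follows \cite{Bol90,MN}.
\item The interaction is bounded from below by a function of the local slope, plus an error controlled by the Dirichlet form (Section \ref{sec:local}). This is the main estimate.
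\item Matching the two bounds gives the shape and the radius (Section \ref{sec:shape}).
\item The same estimates locate the bottom of the spectrum for each angular momentum, and this gives the rotation (Section \ref{sec:rotation}).
\end{enumerate}
Section \ref{sec:construct} constructs the measures and takes the limit $T\to\infty$. Section \ref{sec:lemmas} contains the explicit computations.

In step (2) we use the dyadic decomposition of Varadhan \cite{Var} and Le Gall \cite{LG}, but we center each term at its mean given the endpoints of its interval. A piece of length $\ell$ relaxes in time $\ell^2$, so a local logarithmic Sobolev inequality gains a factor $\ell$. This gain makes the series converge in three dimensions.

Replacing local functionals by their conditional means is familiar from hydrodynamic limits \cite{GPV}, and multiscale versions appear in \cite{GJ}. Aida \cite{Aida} obtained semiclassical limits of ground state energies on Wiener space for smooth potentials; our potentials are singular and depend on all scales of the path. Static estimates related to the function $F$ can be found in \cite{BC,IK}.

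\subsection{Dimensions four and higher}

The restriction $d\le3$ in the renormalized model is intrinsic to the counterterm in \eqref{eq:Gamma}. For $d\ge4$, the integral in \eqref{eq:shiftR} below tends to $-\infty$ as $\eps\to0$, so the ground state energy diverges. We do not know whether further counterterms lead to a non-Gaussian limit in dimension four.

\section{Lower Bound on the Partition Function}\label{sec:lower}

We first rescale to $J=1$. The field $v(t,x)=J^{-1/2}u(J^2t,Jx)$ solves \eqref{eq:she} on $[0,1]$, and $R_u(T,J)=J^{1/2}R_v(T/J^2,1)$. From now on we work with $v$, and we rename $T/J^2$ as $T$ and $\eps/J$ as $\eps$.

The process $X_t=v(t,\cdot)-\bar v(t)$ takes values in the space $\cC$ of continuous paths $w:[0,1]\to\R^d$ with $\int w=0$. Let $\varphi_n(x)=\sqrt2\cos(n\pi x)$ and $\lambda_n=n^2\pi^2$ for $n\ge1$. The coefficients of $X_t$ in this basis are independent Ornstein--Uhlenbeck processes, $dX^{(n)}=-\lambda_nX^{(n)}dt+dB^{(n)}$. The center $\bar v$ is an independent standard Brownian motion. It remains so under $Q_T$, because the weight depends only on $X$.

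The process $X$ is reversible for the Gaussian measure $\mu$ under which the $n$th coefficient has covariance $(2\lambda_n)^{-1}I$. Under $\mu$, $w-w(0)$ is a Brownian motion with increment densities $q_s$. We write $E_\mu$ for expectation under $\mu$ or for the stationary process, and $\|\cdot\|_\mu$, $\langle\cdot,\cdot\rangle_\mu$ for the norm and inner product of $L^2(\mu)$. The generator $\mathcal L$ of $X$ has Dirichlet form
\[
\cD(f)=\frac12\int\|Df\|^2d\mu ,
\]
where $Df(w)\in L^2([0,1];\R^d)$ is the gradient. The \emph{cylinder functions}, meaning bounded smooth functions of finitely many coefficients with bounded derivatives, form a core.

Up to a constant factor, the weight is now $\exp(-\int_0^T\cV(X_t)dt)$, where
\begin{equation}\label{eq:pot}
\rho^{-2}\cV(w)=
\begin{cases}
\rho^{2-d}\big(H_\eps(w)-c_\eps(1)+a_\rho\big)&\text{in (R2), (R3)},\\[1mm]
r\displaystyle\int_0^1\!\!\int_0^1V\big(J^{1/2}(w(x)-w(y))\big)dxdy&\text{in (M)}.
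\end{cases}
\end{equation}
We have used $\beta J^{4-d/2}=\rho^{4-d}$ in the first line and $\beta J^4=\rho^2r$ in the second. The constant $a_\rho$ does not affect $Q_T$, and we include it in $Z_T$ from now on. We take $a_\rho=0$ in (R3) and $a_\rho=\frac2\pi(\log\rho^2+\gamma-1)$ in (R2), where $\gamma$ is Euler's constant. The renormalized model itself will be called the case $\eps=0$. In all other cases $\cV$ is bounded, and we set
\[
\mathsf H=-\mathcal L+\cV,\qquad \cQ(f)=\cD(f)+\int\cV f^2d\mu .
\]

The next proposition is proved in Section \ref{sec:construct}.

\begin{prop}\label{prop:ground}
Fix $\beta,J$ and, in the renormalized models, $\eps\ge0$. There are a number $\Lambda$, a positive function $\psi$ with $\|\psi\|_\mu=1$, and a stationary Markov law $\bQ$ with marginal $\nu=\psi^2\mu$, none depending on $u_0$, such that the following hold.

(i) $T^{-1}\log Z_T\to-\Lambda$. If $\cV$ is bounded, then $\Lambda=\inf_{\|f\|_\mu=1}\cQ(f)$, the minimizer $\psi$ is unique up to sign, and the transition operators of $\bQ$ are $f\mapsto\psi^{-1}e^{-t(\mathsf H-\Lambda)}(\psi f)$.

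(ii) $\int\|w\|^2d\nu<\infty$, and $T^{-1}\int_0^T\|X_t\|^2dt\to\int\|w\|^2d\nu$ in $Q_T$-probability.

(iii) As $s\to\infty$ and $T-s\to\infty$, the law of $(X_{s+t})_{0\le t\le t_0}$ under $Q_T$ converges to $\bQ$ in total variation.

(iv) As $\eps\to0$, $\psi_\eps\to\psi_0$ in $L^2(\mu)$, and $\bQ_\eps\to\bQ_0$ in total variation on bounded time intervals.
\end{prop}

\textbf{Convention.} When we let $\rho\to\infty$ in a renormalized model, $\eps$ is an arbitrary number in $(0,\eps_0(\rho)]$. The threshold $\eps_0(\rho)>0$ is fixed by two requirements, one in the proof of Proposition \ref{prop:lower} and one in the proof of Proposition \ref{prop:local}. All estimates are uniform in this choice, and we reach $\eps=0$ through Proposition \ref{prop:ground}(iv). Constants $C,c$ may depend on $d$, and in (M) on $\beta$ and $\phi$.

Define $F:\R^d\to(-\infty,\infty]$ by
\[
F(v)=-\frac4\pi\log|v|\ \text{ in (R2)},\quad
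F(v)=-\frac4\pi|v|\ \text{ in (R3)},\quad
F(v)=\int_\R V(\sigma v)d\sigma\ \text{ in (M)}.
\]
For $h\in\cC$ with $h'\in H_0^1([0,1];\R^d)$, let
\[
\cI(h)=\int_0^1\Big(\frac12|h''|^2+F(h')\Big)dx,\qquad \cI_*=\inf\cI .
\]

\begin{lemma}\label{lem:min}
The profile $U$ is well defined, $\cI_*$ is finite, and the set of minimizers of $\cI$ is $\cM=\{U\ee:\ee\in\Sigma\}$. The function $g=U'$ is concave, and positive on $(0,1)$.
\end{lemma}

We prove this in Section \ref{sec:lemmas}. By Proposition \ref{prop:ground}(i), the following is a lower bound on $Z_T$.

\begin{prop}\label{prop:lower}
$\limsup_{\rho\to\infty}\rho^{-2}\Lambda\le\cI_*$.
\end{prop}

\begin{proof}
Let $h\in\cC$ with $h'\in H^1_0$, and let $f^2$ be the density with respect to $\mu$ of the law of $w+\rho h$. By the Cameron--Martin formula, $f$ is proportional to $\exp(-\rho\int h''\cdot w\,dx)$. Hence $\cD(f)=\frac12\rho^2\|h''\|^2$, and
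\begin{equation}\label{eq:trial}
\rho^{-2}\Lambda\le\tfrac12\|h''\|^2+\rho^{-2}E_\mu\cV(w+\rho h).
\end{equation}
Fix $\ee\in\Sigma$ and write $s=|x-y|$. We will use the fact that the average of a nonnegative concave function over an interval is at least half its value at either endpoint.

\emph{The renormalized models.} Take $h=U\ee$. Then
\begin{equation}\label{eq:shiftR}
E_\mu H_\eps(w+\rho h)-c_\eps(1)
=\int_0^1\!\!\int_0^1q_{\eps+s}(0)\Big(e^{-\rho^2(U(x)-U(y))^2/(\eps+s)}-1\Big)dxdy .
\end{equation}
The integrand is at most $C\rho^2s^{1-d/2}$ in absolute value. So \eqref{eq:shiftR} converges as $\eps\to0$ to its value $A_\rho$ at $\eps=0$. We require that the difference be at most $1/\rho$ for $\eps\le\eps_0(\rho)$.

Put $y=x\pm\sigma/\rho^2$, $x_+=1-x$ and $x_-=x$. Let $\tilde g$ be the average of $g$ between $x$ and $y$. Then
\[
\rho^{2-d}A_\rho=\sum_\pm\int_0^1\int_0^{\rho^2x_\pm}(\pi\sigma)^{-d/2}\big(e^{-\sigma\tilde g^2}-1\big)d\sigma dx .
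\]
For fixed $(x,\sigma)$ we have $\tilde g\to g(x)$ as $\rho\to\infty$, and always $\tilde g\ge g(x)/2$.

For $d=3$ the integrand is nonpositive, and $\int_0^\infty\sigma^{-3/2}(e^{-a\sigma}-1)d\sigma=-2\sqrt{\pi a}$. Fatou's lemma gives $\limsup\rho^{-1}A_\rho\le-\frac4\pi\int g$.

For $d=2$ we write
\[
\frac{e^{-\sigma\tilde g^2}-1}{\sigma}=\frac1\sigma\Big(e^{-\sigma\tilde g^2}-\frac1{1+\sigma}\Big)-\frac1{1+\sigma}.
\]
The last term contributes at most $\frac2\pi(1-\log\rho^2)$ to $A_\rho$. The first term is at most $1$ for $\sigma\le1$, and at most $\sigma^{-1}e^{-\sigma g(x)^2/4}$ for $\sigma>1$. This bound is integrable in $(x,\sigma)$ because $\log g\in L^1$. Since
\[
\int_0^\infty\Big(e^{-a\sigma}-\frac1{1+\sigma}\Big)\frac{d\sigma}\sigma=-\gamma-\log a,
\]
Fatou's lemma gives $\limsup(A_\rho+a_\rho)\le-\frac4\pi\int\log g$. In both cases \eqref{eq:trial} yields the result.

\emph{The mollified model.} For $\delta>0$ let $g_\delta=g+\delta(x(1-x))^{3/5}$. This is a concave function in $H^1_0$, and $1/g_\delta$ is integrable. Let $U_\delta$ be its primitive with mean zero, and take $h=U_\delta\ee$. Put $m=r(U_\delta(y)-U_\delta(x))$, and let $\xi_s$ have density $q_s$. Then
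\[
\rho^{-2}E_\mu\cV(w+\rho h)=r\int_0^1\!\!\int_0^1EV\big(m\ee+J^{1/2}\xi_s\big)dxdy .
\]
Suppose that $V$ is supported in $\{|z|\le a\}$.

Consider first the region $|m|>2a$. Since $|m|\ge c_\delta rs^{8/5}$, we have there $m^2/(Js)\ge c_\delta r^{5/8}/J\ge c_\delta J^{1/24}$. By the Gaussian tail bound, this region contributes at most $Cr\exp(-c_\delta J^{1/24})$, which tends to $0$.

In the remaining region put $y=x+\sigma/r$. The integrand is then bounded by the integrable function $V(0)\mathbf 1\{|\sigma|g_\delta(x)\le4a\}$. As $J/r\to0$, its upper limit is at most $V(\sigma g_\delta(x)\ee)$. Therefore $\limsup\rho^{-2}\Lambda\le\frac12\|g_\delta'\|^2+\int F(g_\delta\ee)$. Since $F(g_\delta\ee)\le F(g\ee)$, we finish by letting $\delta\to0$.
\end{proof}

\section{Small Scale Estimates for the Interaction}\label{sec:local}

For a dyadic number $\ell=2^{-j}$, let $\cP_\ell$ be the partition of $[0,1]$ into intervals of length $\ell$. Let $z_I$ be the increment of $w$ across $I$, and let $\nabla_\ell w$ be the step function equal to $z_I/\ell$ on each $I\in\cP_\ell$. In this section $f$ is a cylinder function. Our goal is the following bound.

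\begin{prop}\label{prop:local}
There are dyadic numbers $\ell=\ell(\rho)$ with $\ell\to0$ and $\rho^2\ell\to\infty$, and continuous functions $F_\rho$ on $\R^d$, such that for large $\rho$
\begin{equation}\label{eq:Frho}
F_\rho(v)\ge-C-|v|^2,\qquad \liminf_{\rho\to\infty,\ v'\to v}F_\rho(v')\ge F(v),
\end{equation}
and, uniformly over $\|f\|_\mu=1$,
\[
\rho^{-2}\int\cV f^2d\mu\ge\int\Big(\int_0^1F_\rho(\nabla_\ell w/\rho)dx\Big)f^2d\mu-o(1)\big(1+\rho^{-2}\cD(f)\big).
\]
\end{prop}

We need several ingredients first. Let $\Pi_N$ be the projection onto the first $N$ modes, with $\Pi_0=0$. For an interval $I$, let $\cG_I$ be generated by the values $w(x)-w(0)$ for $x$ outside the interior of $I$. Put $\cD_I(f)=\frac12\int\int_I|Df|^2dx\,d\mu$. Then $\sum_{I\in\cP_\ell}\cD_I=\cD$, so
\begin{equation}\label{eq:CS}
\sum_{I\in\cP_\ell}\cD_I(f)^{1/2}\le\ell^{-1/2}\cD(f)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:lsi}
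Let $\|f\|_\mu=1$, and let $I$ be an interval of length $\ell$.

(i) If $Y$ is bounded below and is a function of $w-\Pi_Nw$, then
\[
\int Yf^2d\mu\le2\lambda_{N+1}^{-1}\cD(f)+\log E_\mu e^Y .
\]

(ii) If $Y$ is bounded and $E_\mu[e^{-\theta Y}\mid\cG_I]\le e^{\theta^2\sigma^2/2}$ for all $\theta>0$, then
\[
-\int Yf^2d\mu\le\sigma\ell\,\cD_I(f)^{1/2}.
\]

(iii) If $E_\mu[Y\mid\cG_I]=0$, then $|\int Yf\,d\mu|\le\ell\,\|Y\|_\mu\cD_I(f)^{1/2}$.
\end{lemma}

\begin{proof}
For a centered Gaussian measure on a Hilbert space whose covariance operator has norm $s$, the inequalities of Gross \cite{Gross} and Poincar\'e state that
\[
\Ent(f^2)\le2sE\|Df\|^2,\qquad \Var(f)\le sE\|Df\|^2 .
\]
We combine the first with the entropy inequality $E[Yf^2]\le\Ent(f^2)+E[f^2]\log Ee^Y$. For (i), apply these given $\Pi_Nw$, with $s=(2\lambda_{N+1})^{-1}$.

Given $\cG_I$, the path on $I$ is its linear interpolation plus an independent Brownian bridge. As an element of $L^2(I)$, the bridge has $s=\ell^2/(2\pi^2)$. The gradient of $f$ with respect to the bridge is the restriction of $Df$ to $I$. Hence
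\[
-\theta\int Yf^2d\mu\le\frac{2\ell^2}{\pi^2}\cD_I(f)+\frac{\theta^2\sigma^2}2 ,
\]
and (ii) follows on optimizing over $\theta$. For (iii), subtract $E_\mu[f\mid\cG_I]$ from $f$ and use the Poincar\'e inequality.
\end{proof}

To check the hypothesis of (ii) we use the following consequence of the inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$:
\begin{equation}\label{eq:onesided}
Ee^{-\theta(A-EA)}\le e^{\theta^2E[A^2]/2}\qquad\text{if }A\ge0\text{ and }\theta>0 .
\end{equation}
Only this one-sided bound is needed, so the heavy upper tails of intersection local times play no role.

Now let $d\in\{2,3\}$, and define
\begin{align*}
k_\eps(z)&=E_\mu\big[H_\eps\mid w(1)-w(0)=z\big]-c_\eps(1),\\
A_\eps(w)&=2\int_0^{1/2}\!\!\int_{1/2}^1q_\eps\big(w(x)-w(y)\big)dydx .
\end{align*}
The next two lemmas are proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:k}
Uniformly in $\eps>0$, the function $k_\eps$ is $C$-Lipschitz and $|k_\eps(z)|\le C(1+|z|)$. As $\eps\to0$ it converges locally uniformly to a function $k_0$, and
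\[
k_0(z)\ge\frac2\pi\big(1-\gamma-\log(1+|z|^2)\big)\quad(d=2),\qquad
k_0(z)=\frac{8}{\pi^{3/2}}-\frac4\pi|z|\quad(d=3).
\]
\end{lemma}

\begin{lemma}\label{lem:A}
We have $E_\mu[A_\eps^2\mid w(1)-w(0)=z]\le C$ for all $\eps>0$ and $z\in\R^d$. Moreover $A_\eps$ converges in $L^2(\mu)$ as $\eps\to0$.
\end{lemma}

Let $H_{\eps,I}$ be defined like $H_\eps$, with both integrals restricted to $I$. If $I$ has length $\ell$, Brownian scaling gives
\begin{equation}\label{eq:condmean}
E_\mu[H_{\eps,I}\mid\cG_I]=c_\eps(\ell)+\ell^{2-d/2}k_{\eps/\ell}(z_I/\sqrt\ell).
\end{equation}
Put
\[
\hat H_{\eps,I}=H_{\eps,I}-E_\mu[H_{\eps,I}\mid\cG_I],\qquad M_{\eps,\ell}=\sum_{I\in\cP_\ell}\hat H_{\eps,I},
\]
and let $\|Y\|_{-1}=\sup\{\int Yf\,d\mu:\cD(f)\le1\}$.

\begin{prop}\label{prop:fine}
Let $d\in\{2,3\}$. For all $\eps>0$, all dyadic $\ell\le1$ and all $\|f\|_\mu=1$,
\begin{equation}\label{eq:fine}
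-\int M_{\eps,\ell}f^2d\mu\le C\ell^{(5-d)/2}\cD(f)^{1/2}.
\end{equation}
Moreover $\|M_{\eps,1}-M_{\eps',1}\|_{-1}\to0$ as $\eps,\eps'\to0$.
\end{prop}

\begin{proof}
For a dyadic interval $I$ with halves $I'$ and $I''$, let
\[
Y_{\eps,I}=\hat H_{\eps,I}-\hat H_{\eps,I'}-\hat H_{\eps,I''} .
\]
Since $\cG_I\subset\cG_{I'}\cap\cG_{I''}$, we have $E_\mu[Y_{\eps,I}\mid\cG_I]=0$. For fixed $\eps$ we have $|M_{\eps,\ell}|\le\ell q_\eps(0)$. So we may telescope, and
\begin{equation}\label{eq:telescope}
M_{\eps,\ell}=\sum_{\text{dyadic }\ell'\le\ell}\ \sum_{I\in\cP_{\ell'}}Y_{\eps,I},
\end{equation}
with uniform convergence.

Consider $Y_\eps:=Y_{\eps,[0,1]}$. Write the increments over the two halves as $z/2\pm\xi$, where $z=w(1)-w(0)$ and $\xi$ is a Gaussian vector independent of $z$. By \eqref{eq:condmean},
\[
Y_\eps=A_\eps+G_\eps-k_\eps(z)-E_\mu A_\eps,\qquad
G_\eps=2^{d/2-2}\sum_\pm k_{2\eps}\big(\sqrt2(z/2\pm\xi)\big).
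\]
By Lemmas \ref{lem:k} and \ref{lem:A}, $Y_\eps$ is bounded in $L^2(\mu)$ for $\eps>0$, and converges there as $\eps\to0$. Since $Y_\eps$ has conditional mean zero, we also have
\[
Y_\eps=\big(A_\eps-E_\mu[A_\eps\mid z]\big)+\big(G_\eps-E_\mu[G_\eps\mid z]\big).
\]
To the first term we apply \eqref{eq:onesided} and Lemma \ref{lem:A}. The second is a $C$-Lipschitz function of $\xi$, so it is conditionally sub-Gaussian. The Cauchy--Schwarz inequality then gives $E_\mu[e^{-\theta Y_\eps}\mid z]\le e^{C\theta^2}$ for all $\theta>0$.

For $I\in\cP_{\ell'}$, the variable $Y_{\eps,I}$ is $(\ell')^{2-d/2}$ times $Y_{\eps/\ell'}$, evaluated at the rescaled restriction of $w$ to $I$. So Lemma \ref{lem:lsi}(ii) applies with $\sigma=C(\ell')^{2-d/2}$. Together with \eqref{eq:CS} it gives
\[
-\sum_{I\in\cP_{\ell'}}\int Y_{\eps,I}f^2d\mu\le C(\ell')^{(5-d)/2}\cD(f)^{1/2}.
\]
Summing over $\ell'$ in \eqref{eq:telescope} proves \eqref{eq:fine}. In the same way, Lemma \ref{lem:lsi}(iii) gives
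\[
\|M_{\eps,1}-M_{\eps',1}\|_{-1}\le\sum_{\text{dyadic }\ell\le1}\ell^{(5-d)/2}\|Y_{\eps/\ell}-Y_{\eps'/\ell}\|_\mu ,
\]
which tends to $0$ by dominated convergence.
\end{proof}

The interaction between different intervals of $\cP_\ell$ is nonnegative. Its mean is
\[
c_\eps(1)-\ell^{-1}c_\eps(\ell)=2\int_0^1\big[(1-s)-(1-s/\ell)_+\big]q_{\eps+s}(0)ds\le b(\ell),
\]
where $b(\ell)$ is the value of the integral at $\eps=0$, namely
\[
b(\ell)=\frac2\pi\log\frac1\ell\quad(d=2),\qquad b(\ell)=\frac{8}{\pi^{3/2}}\big(\ell^{-1/2}-1\big)\quad(d=3).
\]
Dropping this interaction and using \eqref{eq:condmean}, we obtain the pathwise bound
\begin{equation}\label{eq:block}
\begin{gathered}
H_\eps-c_\eps(1)\ge M_{\eps,\ell}+\int_0^1K_{\eps,\ell}(\nabla_\ell w)dx,\\
K_{\eps,\ell}(m):=\ell^{1-d/2}k_{\eps/\ell}(\sqrt\ell\,m)-b(\ell).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:local}]
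\emph{The renormalized models.} Choose $\ell\asymp1/\rho$. By Lemma \ref{lem:k}, we may require that
\[
|K_{\eps,\ell}(m)-K_{0,\ell}(m)|\le\rho^{-3}(1+|m|^2)\qquad\text{for all }m\text{ and all }\eps\le\eps_0(\rho).
\]
The same lemma shows that
\[
K_{0,\ell}(m)\ge\frac2\pi\big(1-\gamma-\log(|m|^2+\ell^{-1})\big)\quad(d=2),\qquad
K_{0,\ell}(m)\ge-\frac4\pi|m|\quad(d=3).
\]
Hence $\rho^{2-d}(K_{\eps,\ell}(\rho v)+a_\rho)\ge F_\rho(v)$, where
\[
F_\rho(v)=-\frac{1+|v|^2}{\rho}-
\begin{cases}
\frac2\pi\log\big(|v|^2+(\rho^2\ell)^{-1}\big)&(d=2),\\
\frac4\pi|v|&(d=3).
\end{cases}
\]
These functions satisfy \eqref{eq:Frho}. By \eqref{eq:pot}, \eqref{eq:block} and \eqref{eq:fine}, the remaining error is at most
\[
C\rho^{2-d}\ell^{(5-d)/2}\cD(f)^{1/2}\le C\rho^{(1-d)/2}\big(\rho^{-2}\cD(f)\big)^{1/2},
\]
which has the required form.

\emph{The mollified model.} Choose $\ell\asymp J^{-4/3}$. Then $\rho^2\ell\asymp J$, $r\ell\asymp J^{1/3}$ and $r\rho\ell^{5/2}\asymp J^{-1/2}$. We have $\rho^{-2}\cV\ge\sum_{I\in\cP_\ell}\cV_I$, where
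\[
\cV_I=r\int_I\int_IV\big(J^{1/2}(w(x)-w(y))\big)dxdy\in[0,r\ell^2V(0)].
\]
By \eqref{eq:onesided}, Lemma \ref{lem:lsi}(ii) and \eqref{eq:CS}, replacing every $\cV_I$ by $E_\mu[\cV_I\mid\cG_I]$ costs at most $Cr\rho\ell^{5/2}(\rho^{-2}\cD(f))^{1/2}$. Finally, $E_\mu[\cV_I\mid\cG_I]=\ell F_\rho(z_I/(\ell\rho))$, where
\[
F_\rho(v)=2\int_0^{r\ell}\Big(1-\frac\sigma{r\ell}\Big)EV\big(\sigma v+(J/r)^{1/2}\xi_{\sigma(1-\sigma/(r\ell))}\big)d\sigma\ \ge0
\]
and $\xi_s$ has density $q_s$. Since $r\ell\to\infty$ and $J/r\to0$, Fatou's lemma gives \eqref{eq:Frho}.
\end{proof}

\section{Shape and Radius of the Polymer}\label{sec:shape}

Write $\dist(\cdot,\cM)$ for the distance to $\cM$ in the supremum norm. We show that every state of nearly minimal energy is concentrated near $\rho\cM$.

\begin{prop}\label{prop:shape}
As $\rho\to\infty$, we have $\rho^{-2}\Lambda\to\cI_*$ and
\[
\sup\Big\{\int\dist(w/\rho,\cM)^2f^2d\mu:\ \|f\|_\mu=1,\ \cQ(f)\le\Lambda+1\Big\}\longrightarrow0 .
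\]
\end{prop}

\begin{proof}
Let $N=\lceil\rho^{1/3}\rceil$, let $\ell$ be as in Proposition \ref{prop:local}, and put
\[
h=\Pi_Nw/\rho,\qquad
\cR(w)=\rho^{-2}\big(\|\nabla_\ell(w-\Pi_Nw)\|^2+\|w-\Pi_Nw\|_\infty^2\big).
\]
To begin with, let $f$ be a cylinder function with $\|f\|_\mu=1$.

\emph{Step 1: low modes.} Let $y$ be one coordinate of the $n$th coefficient of $w$. Expanding $\int(\partial_yf-\lambda_nyf)^2d\mu\ge0$ and integrating by parts gives $\int(\partial_yf)^2d\mu\ge\int(\lambda_n^2y^2-\lambda_n)f^2d\mu$. Summing over the coordinates with $n\le N$, we get
\begin{equation}\label{eq:low}
\rho^{-2}\cD(f)\ge\frac12\int\|h''\|^2f^2d\mu-CN^3\rho^{-2}.
\end{equation}

\emph{Step 2: high modes.} Under $\mu$, $\|\nabla_\ell w\|^2$ is a sum of $d/\ell$ squares of independent $N(0,\frac12)$ variables. Thus $E_\mu e^{\|\nabla_\ell w\|^2/2}=2^{d/(2\ell)}$. By Fernique's theorem \cite{Bog}, $E_\mu e^{c\|w\|_\infty^2}\le C$. Since $w-\Pi_Nw$ is a conditional expectation of $w$, Jensen's inequality shows that the same upper bounds hold for $w-\Pi_Nw$. Lemma \ref{lem:lsi}(i) now gives
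\begin{equation}\label{eq:high}
\int\cR f^2d\mu\le CN^{-2}\rho^{-2}\cD(f)+C(\rho^2\ell)^{-1}.
\end{equation}

\emph{Step 3: a deterministic functional.} Choose $\delta=\delta(\rho)\to0$ so slowly that the following hold. The $o(1)$ in Proposition \ref{prop:local} and the term $CN^3\rho^{-2}$ in \eqref{eq:low} are at most $\delta$, and the right side of \eqref{eq:high} is at most $\delta^2(1+\rho^{-2}\cD(f))$. Combining the three estimates, we find
\begin{equation}\label{eq:QJ}
\rho^{-2}\cQ(f)\ge\int\cJ_\rho f^2d\mu-3\delta,
\end{equation}
where
\[
\cJ_\rho(w)=\Big(\frac12-\delta\Big)\|h''\|^2+\int_0^1F_\rho(\nabla_\ell w/\rho)dx+\delta^{-1}\cR(w).
\]
Since $\int h=0$ and $h'\in H^1_0$, both $\|h\|_\infty$ and $\|\nabla_\ell h\|$ are at most $\|h'\|\le\|h''\|/\pi$. Therefore
\[
\|\nabla_\ell w/\rho\|^2+\|w/\rho\|_\infty^2\le4\pi^{-2}\|h''\|^2+2\cR(w).
\]
As $4\pi^{-2}<0.41$, it follows from \eqref{eq:Frho} that for large $\rho$,
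\begin{equation}\label{eq:coercive}
\cJ_\rho(w)\ge\|w/\rho\|_\infty^2+\frac1{20}\|h''\|^2+\frac1{2\delta}\cR(w)-C .
\end{equation}
In particular $\cJ_\rho$ is bounded below. By Fatou's lemma, \eqref{eq:QJ} extends to all normalized $f$ in the domain of $\cD$.

\emph{Step 4: compactness.} Suppose that $\cJ_\rho(w_\rho)$ is bounded above along a sequence $\rho\to\infty$. By \eqref{eq:coercive}, $\cR(w_\rho)\to0$, and the corresponding functions $h_\rho$ are bounded in $H^2$. Pass to a subsequence along which $h_\rho\to h_\infty$ weakly in $H^2$ and strongly in $C^1$. Then $h_\infty'\in H_0^1$ and $w_\rho/\rho\to h_\infty$ uniformly. Also $\nabla_\ell w_\rho/\rho\to h_\infty'$ in $L^2$, and we may assume that this convergence holds almost everywhere. Applying Fatou's lemma to the nonnegative functions $F_\rho(v)+C+|v|^2$, we obtain
\[
\liminf\cJ_\rho(w_\rho)\ge\cI(h_\infty).
\]

This has two consequences. First, $\inf\cJ_\rho\ge\cI_*-o(1)$. With \eqref{eq:QJ} and Proposition \ref{prop:lower}, this proves $\rho^{-2}\Lambda\to\cI_*$. Second, for each $\eta>0$ there is $\theta>0$ such that, for large $\rho$,
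\[
\cJ_\rho(w)\ge\cI_*+\theta\dist(w/\rho,\cM)^2\qquad\text{whenever }\dist(w/\rho,\cM)\ge\eta .
\]
Indeed, this follows from \eqref{eq:coercive} when $\|w/\rho\|_\infty$ exceeds a large constant. Otherwise it follows from the compactness argument and Lemma \ref{lem:min}.

If $\cQ(f)\le\Lambda+1$, then $\int\cJ_\rho f^2d\mu\le\cI_*+o(1)$ by \eqref{eq:QJ}. The two consequences then give $\int\dist(w/\rho,\cM)^2f^2d\mu\le\eta^2+o(1)/\theta$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:radius} and Theorem \ref{th:rod}(i),(ii)]
By Proposition \ref{prop:ground}(ii), the radius converges to
\[
R_\infty=\Big(J\int\|w\|^2d\nu\Big)^{1/2}.
\]
Proposition \ref{prop:ground}(iii) gives Theorem \ref{th:rod}(i), with
\begin{equation}\label{eq:ustar}
u^*(J^2t,Jx)=J^{1/2}\big(B_t+X_t(x)\big).
\end{equation}
Here $X$ has law $\bQ$ and $B$ is an independent standard Brownian motion.

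Taking $f=\psi$ in Proposition \ref{prop:shape}, we get $\int\dist(w/\rho,\cM)^2d\nu\to0$. This extends to $\eps=0$ by Proposition \ref{prop:ground}(iv) and Fatou's lemma, and it is Theorem \ref{th:rod}(ii). All elements of $\cM$ have norm $\|U\|$, so $R_\infty\sim J^{1/2}\rho\|U\|=r\|U\|$.

It remains to compute $\|U\|$. In (R3), putting $y=x-\frac12$ gives
\[
\|U\|^2=\frac4{\pi^2}\int_{-1/2}^{1/2}\Big(\frac y4-\frac{y^3}3\Big)^2dy=\frac{17}{1260\pi^2}.
\]
In (R2), $\|U\|^2=\pi^{-2}\Var\Phi(\sqrt2Z)$ for a standard normal $Z$. The expectation $E\Phi(\sqrt2Z)^2$ is the probability that two centered normal variables with correlation $2/3$ are both negative. This equals $\frac14+\frac1{2\pi}\arcsin\frac23$, which gives the stated constant.
\end{proof}

\section{Rotation of the Polymer}\label{sec:rotation}

In this section $\cV$ is invariant under $SO(d)$. By uniqueness, so is $\psi$. Put
\[
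\tau=\rho^2\|U\|^2,\qquad \alpha(w)=\frac1{\rho\|U\|^2}\int_0^1w(x)U(x)dx,\qquad \vartheta(w)=\frac{\alpha(w)}{|\alpha(w)|}.
\]
Under $\nu$, the direction $\vartheta$ is uniform on $\Sph$. By Proposition \ref{prop:shape},
\begin{equation}\label{eq:alpha}
|\alpha|\to1\quad\text{and}\quad\|w/\rho-U\vartheta\|_\infty\to0\qquad\text{in $\nu$-probability.}
\end{equation}

Fix $n\ge1$ and let $\omega=n(n+d-2)$. Let $\mathbf Y$ be a vector whose components form an orthonormal basis of the real spherical harmonics of degree $n$, multiplied by a constant so that $|\mathbf Y|\equiv1$. Then
\[
\Delta_{\Sph}\mathbf Y=-\omega\mathbf Y,\qquad|\nabla\mathbf Y|^2=\omega,\qquad\mathbf Y(O\ee)=\mathsf T(O)\mathbf Y(\ee),
\]
where $\mathsf T$ is an orthogonal representation of $SO(d)$. Let $\mathcal H_n$ be the space of vector-valued $\mathbf f\in L^2(\mu)$ such that $\mathbf f(Ow)=\mathsf T(O)\mathbf f(w)$ for all $O$. We let $\mathsf H$ act on each component and sum $\cQ$ over components. Then $\mathcal H_n$ is a closed subspace preserved by $e^{-t\mathsf H}$.

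\begin{lemma}\label{lem:sector}
On $\mathcal H_n$ we have $\tau(\mathsf H-\Lambda)\ge\omega/2-o(1)$ as $\rho\to\infty$.
\end{lemma}

\begin{proof}
Averaging over $SO(d)$ shows that the cylinder functions in $\mathcal H_n$ are a form core. Let $\mathbf f$ be one of them, with $\|\mathbf f\|_\mu=1$. We may assume $\cQ(\mathbf f)\le\Lambda+1$, since $\tau\to\infty$.

At a point where $\mathbf f\ne0$, split $D\mathbf f$ into its component along $\mathbf f$ and the orthogonal component $G$. Then $\|D\mathbf f\|^2=\|D|\mathbf f|\|^2+\|G\|^2$. For $i<j$, let $A_{ij}$ generate the rotations of the $(i,j)$ coordinate plane. The derivative of $\mathbf f$ in the direction $A_{ij}w$ is $d\mathsf T(A_{ij})\mathbf f$. It also equals $G[A_{ij}w]$, because $|\mathbf f|$ is invariant. The sum of the squares of these generators is the spherical Laplacian, so
\[
\omega|\mathbf f|^2=\sum_{i<j}\big|G[A_{ij}w]\big|^2=\sum_a\Big|\int_0^1w(x)\wedge G_a(x)dx\Big|^2\le\|w\|^2\|G\|^2 .
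\]
Here $G_a\in L^2([0,1];\R^d)$ are the components of $G$. It follows that
\[
\cQ(\mathbf f)\ge\cQ(|\mathbf f|)+\frac\omega2\int\frac{|\mathbf f|^2}{\|w\|^2}d\mu
\ge\Lambda+\frac\omega2\Big(\int\|w\|^2|\mathbf f|^2d\mu\Big)^{-1},
\]
where we used Jensen's inequality at the last step. In particular $\cQ(|\mathbf f|)\le\Lambda+1$. By Proposition \ref{prop:shape}, the last integral is $(1+o(1))\tau$, uniformly in $\mathbf f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rod}(iii)]
Let $\chi$ be a smooth function with compact support in $(0,\infty)$ and equal to $1$ near $1$. Put $\mathbf y=\chi(|\alpha|)\mathbf Y(\vartheta)$. Then $\mathbf y\psi\in\mathcal H_n$, and $\|\mathbf y\psi\|_\mu\to1$ by \eqref{eq:alpha}. Testing the equation $\mathsf H\psi=\Lambda\psi$ against $|\mathbf y|^2\psi$ gives
\[
\cQ(\mathbf y\psi)-\Lambda\|\mathbf y\psi\|_\mu^2=\frac12\int\|D\mathbf y\|^2d\nu
=\frac1{2\tau}\int\Big(\chi'(|\alpha|)^2+\omega\frac{\chi(|\alpha|)^2}{|\alpha|^2}\Big)d\nu=\frac{\omega+o(1)}{2\tau}.
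\]

Consider the spectral measure of $\mathbf y\psi$ for the operator $\tau(\mathsf H-\Lambda)$. Its mass tends to $1$ and its first moment tends to $\omega/2$. By Lemma \ref{lem:sector}, it is supported in $[\omega/2-o(1),\infty)$. So it converges to the point mass at $\omega/2$.

Let $P_t^\psi$ and $P_t^{\mathbf S}$ be the transition operators of $\bQ$ and $\Theta$. By Proposition \ref{prop:ground}(i) and \eqref{eq:alpha}, we have shown that
\begin{equation}\label{eq:intertwine}
\big\|P^\psi_{\tau t}(Y\circ\vartheta)-(P^{\mathbf S}_tY)\circ\vartheta\big\|_{L^2(\nu)}\longrightarrow0
\end{equation}
for every spherical harmonic $Y$. By linearity this holds for every polynomial $Y$ on the sphere.

Polynomials are preserved by products and by $P_t^{\mathbf S}$. Apply the Markov property and \eqref{eq:intertwine} repeatedly, starting from the latest time. We get
\[
E^{\bQ}\prod_iY_i\big(\vartheta(X_{\tau t_i})\big)\longrightarrow E\prod_iY_i(\Theta_{t_i})
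\]
for all polynomials $Y_i$ and times $t_i$. By \eqref{eq:alpha} and stationarity, the finite-dimensional distributions of $\rho^{-1}X_{\rho^2t}$ converge to those of $U\Theta_{t/\|U\|^2}$.

This holds for every choice of $\eps(\rho)\in(0,\eps_0(\rho)]$. By Proposition \ref{prop:ground}(iv), we can choose $\eps(\rho)$ so that $\bQ_\eps$ and $\bQ_0$ differ by at most $1/\rho$ in total variation on the relevant time interval. So it holds for $\eps=0$ as well. The theorem now follows from \eqref{eq:ustar}, since $J^2\rho^2=Jr^2$.
\end{proof}

\section{Construction of the Polymer Measure}\label{sec:construct}

Here we prove Theorem \ref{th:exist} and Proposition \ref{prop:ground}. From the earlier sections we use only Lemmas \ref{lem:lsi}--\ref{lem:A}, Proposition \ref{prop:fine} and \eqref{eq:block}. The parameters $\beta,J$ and the initial condition are fixed, and constants may depend on them. Write
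\[
\bar H_\eps=H_\eps-c_\eps(1),\qquad\Gamma^\eps_{s,t}=\int_s^t\bar H_\eps(X_{t'})dt' .
\]
The following facts about the initial stage of the motion are proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:initial}
Let $0<t\le1$.

(i) The law of $X_t$ under $P$ has a density $p_t$ with respect to $\mu$, and $\|p_t\|_\mu\le e^{C/t}$.

(ii) For $d\in\{2,3\}$ and all $\eps>0$, we have $E\bar H_\eps(X_t)\le Ct^{-3/4}$.
\end{lemma}

By the Feynman--Kac formula and the spectral theorem, for bounded $Y$ and $0<s\le1$,
\begin{equation}\label{eq:FK}
E\exp\Big(-\int_s^{s+t}Y(X_{t'})dt'\Big)\le\|p_s\|_\mu\exp\Big(-t\inf_{\|f\|_\mu=1}\Big\{\cD(f)+\int Yf^2d\mu\Big\}\Big).
\end{equation}
The same bound holds for the stationary process without the factor $\|p_s\|_\mu$.

\begin{proof}[Proof of Theorem \ref{th:exist}]
By scaling we may take $J=1$.

\emph{Step 1: positive times.} We have $\bar H_\eps=M_{\eps,1}+k_\eps(w(1)-w(0))$. The second term is a centered, $C$-Lipschitz function of a Gaussian vector, so it is sub-Gaussian. Apply Lemma \ref{lem:lsi}(i) with $N=0$ to its negative multiples and optimize. With \eqref{eq:fine}, this gives
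\begin{equation}\label{eq:formbound}
-\int\bar H_\eps f^2d\mu\le C\cD(f)^{1/2}\qquad\text{for }\|f\|_\mu=1 .
\end{equation}
By \eqref{eq:FK}, for $\lambda>0$ and $0<s<\min(1,T)$,
\begin{equation}\label{eq:expmom}
E_\mu e^{-\lambda\Gamma^\eps_{0,T}}\le e^{C\lambda^2T},\qquad Ee^{-\lambda\Gamma^\eps_{s,T}}\le\|p_s\|_\mu\, e^{C\lambda^2T}.
\end{equation}

For centered $Y$, the spectral theorem gives the bound $E_\mu(\int_0^tY(X_s)ds)^2\le2t\|Y\|_{-1}^2$ of Kipnis and Varadhan \cite{KV}. The spectral gap gives $\|Y\|_{-1}\le\|Y\|_\mu$. By Proposition \ref{prop:fine} and Lemma \ref{lem:k}, $\Gamma^\eps_{0,t}$ therefore converges in $L^2$ for the stationary process. By Lemma \ref{lem:initial}(i), $\Gamma^\eps_{s,T}$ converges in $L^1(P)$ for each $s>0$.

\emph{Step 2: times near zero.} Let $t_j=4^{-j}$. On $[t_{j+1},t_j]$ we use \eqref{eq:block} with $\ell=2^{-j}$. By Lemma \ref{lem:k}, $K_{\eps,\ell}(m)\ge-C(\ell^{-1/2}+|m|)$, and clearly $|\nabla_\ell w|\le2\|w\|_\infty/\ell$. Therefore
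\[
\Gamma^\eps_{0,t_n}\ge\sum_{j\ge n}\Xi_j-C2^{-n}\Big(1+\sup_{t\le1}\|X_t\|_\infty\Big),\qquad
\Xi_j:=\int_{t_{j+1}}^{t_j}M_{\eps,2^{-j}}(X_t)dt .
\]
By \eqref{eq:fine}, \eqref{eq:FK} and Lemma \ref{lem:initial}(i),
\[
Ee^{-\lambda\Xi_j}\le\exp\big(C4^j+C\lambda^216^{-j}\big),\qquad\text{so}\qquad Ee^{-8^j\Xi_j}\le e^{C4^j}.
\]
If $\lambda\sum_{j\ge n}8^{-j}\le1$, H\"older's inequality gives
\[
E\exp\Big(-\lambda\sum_{j\ge n}\Xi_j\Big)\le\prod_{j\ge n}\big(Ee^{-8^j\Xi_j}\big)^{\lambda8^{-j}}\le e^{C\lambda2^{-n}}.
\]
The supremum of $\|X_t\|_\infty$ has Gaussian tails by Fernique's theorem. So the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:layer}
\limsup_{n\to\infty}\ \sup_{\eps>0}Ee^{-\lambda\Gamma^\eps_{0,t_n}}\le1\qquad\text{for every }\lambda>0 .
\end{equation}

On the other hand, $E\Gamma^\eps_{0,t_n}\le Ct_n^{1/4}$ by Lemma \ref{lem:initial}(ii). For each $\eta>0$ there is $C_\eta$ such that $|x|\le\eta+C_\eta(e^{-x}-1+x)$ for all real $x$. It follows that $\sup_\eps E|\Gamma^\eps_{0,t_n}|\to0$.

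Together with Step 1, this shows that $\Gamma^\eps_{0,T}$ converges in $L^1(P)$. By \eqref{eq:expmom} and \eqref{eq:layer}, $\sup_\eps Ee^{-\lambda\Gamma^\eps_{0,T}}<\infty$ for all $\lambda>0$. This gives the convergence of the exponentials in every $L^p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ground}]
Let $G_{s,t}=\int_s^t\cV(X_{t'})dt'$, or the limit of this quantity if $\eps=0$. Define $S_t$ by
\[
\langle f_1,S_tf_2\rangle_\mu=E_\mu\big[f_1(X_0)e^{-G_{0,t}}f_2(X_t)\big].
\]

\emph{The ground state.} If $\cV$ is bounded, then $S_t=e^{-t\mathsf H}$. This operator is compact, since the eigenvalues of $-\mathcal L$ are the finite sums of the $\lambda_n$ and have finite multiplicity.

Nelson's theorem \cite{Nel} states that $e^{t\mathcal L}$ is a contraction from $L^p(\mu)$ to $L^{p'}(\mu)$ whenever $p,p'>1$ and $p'-1\le e^{2\pi^2t}(p-1)$. It implies that
\[
\big(E_\mu|f_1(X_0)f_2(X_t)|^p\big)^{1/p}\le\|f_1\|_\mu\|f_2\|_\mu\qquad\text{for }p=\frac2{1+e^{-\pi^2t}}>1 .
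\]
By Step 1 above, $e^{-G_{0,t}}$ converges in every $L^q$ as $\eps\to0$. H\"older's inequality then shows that $S_t$ converges in operator norm.

Thus in all cases $(S_t)_{t>0}$ is a semigroup of compact self-adjoint operators. It is positivity improving, because $e^{t\mathcal L}$ is and $e^{-G_{0,t}}>0$. By the Perron--Frobenius theorem \cite[Theorem XIII.43]{RS}, the top eigenvalue $e^{-t\Lambda}$ of $S_t$ is simple, with a positive normalized eigenfunction $\psi$. Hence
\begin{equation}\label{eq:PF}
e^{t\Lambda}S_t\longrightarrow\langle\psi,\cdot\rangle_\mu\,\psi\qquad\text{in norm as }t\to\infty .
\end{equation}

Define $\bQ$ on $[0,t]$ by the density $e^{t\Lambda}\psi(X_0)e^{-G_{0,t}}\psi(X_t)$ with respect to the stationary process. It is a stationary Markov law, and it is ergodic by \eqref{eq:PF}. Norm convergence of $S_1$ implies $\Lambda_\eps\to\Lambda_0$ and $\psi_\eps\to\psi_0$. Scheff\'e's lemma then gives (iv).

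For bounded $\cV$, Lemma \ref{lem:lsi}(i) and Fernique's theorem give $\int\|w\|^2d\nu\le C(1+\cD(\psi))$. In the renormalized models, $\cD(\psi_\eps)$ is bounded uniformly in $\eps$, by \eqref{eq:formbound} and the inequality $\cQ(\psi_\eps)\le\cQ(1)$. So $\int\|w\|^2d\nu<\infty$ for $\eps=0$ too.

\emph{The initial condition.} By Nelson's theorem, $p_1=e^{\mathcal L/2}p_{1/2}$ belongs to $L^4(\mu)$. For an event $B$, H\"older's inequality with exponents $6,6,\frac32$ gives
\begin{equation}\label{eq:firstunit}
E\big[\mathbf 1_Be^{-G_{0,1}}|f(X_1)|\big]\le CP(B)^{1/6}\|f\|_\mu .
\end{equation}
So $E[e^{-G_{0,1}}f(X_1)]=\langle a,f\rangle_\mu$ for some nonzero $a\ge0$ in $L^2(\mu)$. By the Markov property, $Z_T=\langle a,S_{T-1}1\rangle_\mu$. Therefore \eqref{eq:PF} shows that
\[
c_T:=e^{-(T-1)\Lambda}/Z_T\longrightarrow\big(\langle a,\psi\rangle_\mu\langle\psi,1\rangle_\mu\big)^{-1}\in(0,\infty),
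\]
and (i) follows.

The law of $(X_{s+t})_{0\le t\le t_0}$ under $Q_T$ has density
\[
c_T\,\frac{e^{(s-1)\Lambda}S_{s-1}a}{\psi}(X_0)\ \frac{e^{(T-s-t_0)\Lambda}S_{T-s-t_0}1}{\psi}(X_{t_0})
\]
with respect to $\bQ$. By \eqref{eq:PF}, the two fractions converge in $L^2(\nu)$ to $\langle a,\psi\rangle_\mu$ and $\langle\psi,1\rangle_\mu$. So the density tends to $1$ in $L^1(\bQ)$, which is (iii).

Now take $s=1$ and $t_0=T-1$ in the same formula. Since $\int\psi^{-2}d\nu=1$, we get for any events $B_T$
\[
Q_T\big[(X_{1+t})_{t\le T-1}\in B_T\big]\le c_T\,E^{\bQ}\big[(a/\psi)^2(X_0)\,\mathbf 1_{B_T}\big]^{1/2}.
\]
The right side tends to $0$ whenever $\bQ(B_T)\to0$, because $a/\psi\in L^2(\nu)$. So the ergodic theorem for $\bQ$ shows that $T^{-1}\int_1^T\|X_t\|^2dt\to\int\|w\|^2d\nu$ in $Q_T$-probability. Finally, \eqref{eq:firstunit} gives $Q_T(B)\le CP(B)^{1/6}$ for events $B$ determined by time $1$. Hence the interval $[0,1]$ does not contribute to the limit, and (ii) is proved.
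\end{proof}

\section{Proofs of Lemmas \ref{lem:min}, \ref{lem:k}, \ref{lem:A} and \ref{lem:initial}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:min}]
For $s\ge0$ let $F_*(s)=F(s\ee)$ with $\ee\in\Sigma$. This is $-\frac4\pi\log s$, $-\frac4\pi s$ or $\kappa_*/s$, so it is convex and decreasing. Consider
\[
\int_0^1\Big(\frac12(g')^2+F_*(g)\Big)dx\qquad\text{on }\{g\in H_0^1:g\ge0\}.
\]
This functional is coercive and weakly lower semicontinuous. It is finite at $(x(1-x))^{3/5}$ and strictly convex where finite. So it has a unique minimizer $g$.

Passing to the least concave majorant of $g$ replaces $g'$ by its averages over certain intervals and does not decrease $g$. It therefore does not increase the functional, and so $g$ is concave. The zero function is not the minimizer, so $g>0$ on $(0,1)$.

For vector-valued $h$ we have $\big||h'|'\big|\le|h''|$ and $F(h')\ge F_*(|h'|)$. Thus $h$ minimizes $\cI$ if and only if $|h'|=g$ and both inequalities are equalities almost everywhere. This means that $h'/|h'|$ is constant on $(0,1)$ and belongs to $\Sigma$.

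It remains to identify $g$ in the renormalized models. The derivatives of the stated profiles are
\[
g(x)=\frac{\sqrt2}\pi e^{-\Phi^{-1}(x)^2/2}\quad\text{in (R2)},\qquad g(x)=\frac2\pi x(1-x)\quad\text{in (R3)}.
\]
In the first case $g'=-2\pi^{-1/2}\Phi^{-1}$ and $g''=-4/(\pi g)$. So in both cases $g\in H_0^1$ and $g''=F_*'(g)$. For $\zeta\in H_0^1$ we have $|\zeta|\le C\sqrt{x(1-x)}$. We may therefore integrate by parts to get $\int(g'\zeta'+F_*'(g)\zeta)=0$. By convexity, $g$ is the minimizer.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:k}]
Write $\hat s=s(1-s)$. Given $w(1)-w(0)=z$, an increment over a length $s$ has density $q_{\hat s}(\cdot-sz)$. Hence
\[
k_\eps(z)+c_\eps(1)=2\int_0^1(1-s)q_{\eps+\hat s}(sz)ds,\qquad
|\nabla k_\eps(z)|\le2\int_0^1\hat s\,|\nabla q_{\eps+\hat s}|(sz)ds .
\]
On the set $\{\hat s\le\eps\}$ we use $|\nabla q_{\eps+\hat s}|\le C\eps^{-(d+1)/2}$. This set contributes at most $C\eps^{-(d+1)/2}\min(\eps,1)^2\le C$. On its complement, the integrand is at most $C\hat s^{-3/2}s|z|e^{-s^2|z|^2/(2\hat s)}$. The substitution $t=s/(1-s)$ bounds this contribution by
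\[
C\int_0^\infty t^{-1/2}|z|e^{-t|z|^2/2}dt\le C .
\]
So $k_\eps$ is $C$-Lipschitz. Since $Ek_\eps(Z)=0$ when $Z$ has density $q_1$, the bound on $|k_\eps|$ follows.

Next,
\[
k_\eps(z)-k_\eps(0)=2\int_0^1(1-s)q_{\eps+\hat s}(0)\big(e^{-s^2|z|^2/(\eps+\hat s)}-1\big)ds .
\]
The integrand is bounded in absolute value by $C(1+|z|^2)\hat s^{-1/2}$. By dominated convergence and the same substitution, the limit as $\eps\to0$ is
\[
2\pi^{-d/2}\int_0^\infty t^{-d/2}(1+t)^{d-3}\big(e^{-t|z|^2}-1\big)dt .
\]
The uniform Lipschitz bound and the condition $Ek_\eps(Z)=0$ now give local uniform convergence to a function $k_0$ with $Ek_0(Z)=0$.

For $d=3$ the last display equals $-\frac4\pi|z|$, and $E|Z|=2/\sqrt\pi$. This gives the formula for $k_0$.

For $d=2$, write $(1+t)^{-1}=Ee^{-t\zeta}$ with $\zeta$ a standard exponential variable. By Frullani's integral, the display equals $-\frac2\pi E\log(1+|z|^2/\zeta)$. Take $Z$ independent of $\zeta$. Then $|Z|^2$ is also standard exponential, so $E\log(|Z|^2+\zeta)=1-\gamma$. Therefore
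\[
k_0(z)=\frac2\pi\big(1-\gamma-E\log(|z|^2+\zeta)\big),
\]
and Jensen's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:A}]
The product $A_\eps A_{\eps'}$ is an integral over two points in each half of $[0,1]$. Order them as $x_1<x_2<\frac12<y_1<y_2$. Let $\xi_1,\xi_2,\xi_3$ be the increments of one coordinate of $w$ over $[x_1,x_2]$, $[x_2,y_1]$ and $[y_1,y_2]$. Let $\xi_4$ be the sum of the increments over the two remaining intervals. These variables are independent, with variances $a_i/2$, where $a_i$ are the corresponding lengths.

The two increments appearing in $A_\eps A_{\eps'}$ are either $(\xi_1+\xi_2+\xi_3,\ \xi_2)$ or $(\xi_1+\xi_2,\ \xi_2+\xi_3)$. Let $\mathsf C$ be their covariance matrix given $\xi_1+\dots+\xi_4$. Its determinant is the determinant of the covariance of all three linear forms, divided by $\frac12$. In both cases the coefficient matrix of the three forms has minors $\pm1$ on the columns $\{1,2,4\}$ and $\{2,3,4\}$. So the Cauchy--Binet formula gives
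\[
\det\mathsf C\ge\tfrac14\,a_2a_4(a_1+a_3).
\]

The conditional expectation of the product of the two kernels is a value of a Gaussian density on $\R^{2d}$ whose covariance, in each coordinate, dominates $\mathsf C$. It is thus at most $C(a_2a_4(a_1+a_3))^{-3/2}$, whatever $z,\eps,\eps'$ are.

The points cut the left half into lengths $l_1,l_2,l_3$ and the right half into lengths $r_1,r_2,r_3$. With a suitable labeling, the three factors $a_2$, $a_4$ and $a_1+a_3$ are the sums $l_i+r_i$. Since $(l_i+r_i)^{-3/2}\le(l_ir_i)^{-3/4}$, the integral of our bound is at most a constant times
\[
\Big(\int_{l_1+l_2+l_3=1/2}(l_1l_2l_3)^{-3/4}dl_1dl_2\Big)^2<\infty .
\]
This proves the first claim. By dominated convergence, $E_\mu[A_\eps A_{\eps'}]$ has a limit as $\eps,\eps'\to0$, so $A_\eps$ is Cauchy in $L^2(\mu)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:initial}]
(i) Let $x_n\in\R^d$ be the coefficients of $X_0$. Mehler's formula, applied to each mode, gives
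\[
\log\|p_t\|_\mu^2=\sum_{n\ge1}\Big[-\frac d2\log\big(1-e^{-4\lambda_nt}\big)+\frac{2\lambda_n|x_n|^2e^{-2\lambda_nt}}{1+e^{-2\lambda_nt}}\Big]\le Ct^{-1/2}+\frac{\|X_0\|^2}{t}.
\]
The convergence of this series also shows that the product of the one-mode densities converges in $L^2(\mu)$, so $p_t$ exists.

(ii) Let $s=|x-y|$. The increment $X_t(x)-X_t(y)$ is Gaussian with covariance $\frac12s_tI$, where
\[
s_t=\sum_{n\ge1}\frac{1-e^{-2\lambda_nt}}{\lambda_n}\big(\varphi_n(x)-\varphi_n(y)\big)^2,\qquad s_\infty=s .
\]
Since $(\varphi_n(x)-\varphi_n(y))^2\le2\lambda_ns^2$, we have $0\le s-s_t\le Cs^2t^{-1/2}$.

For a lower bound on $s_t$, note that $(1-e^{-2\lambda t})/\lambda\ge(\lambda+\frac1{2t})^{-1}$. By the Cauchy--Schwarz inequality, every $\zeta\in H^1[0,1]$ satisfies
\[
(\zeta(x)-\zeta(y))^2\le s_t\Big(\|\zeta'\|^2+\frac{\|\zeta\|^2}{2t}\Big).
\]
Taking $\zeta=(a-|\cdot-x|)_+$ with $a=\min(s,\sqrt t)$, we get $s_t\ge\frac13\min(s,\sqrt t)$.

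A Gaussian density is largest at its mean, so
\[
E\bar H_\eps(X_t)\le\int_0^1\!\!\int_0^1\big[q_{\eps+s_t}(0)-q_{\eps+s}(0)\big]dxdy .
\]
For $s\le\sqrt t$, the integrand is at most $C(s-s_t)s_t^{-1-d/2}\le C(st)^{-1/2}$. For $s>\sqrt t$, it is at most $Cs_t^{-d/2}\le Ct^{-3/4}$. Integrating these bounds proves (ii).
\end{proof}

\appendix

\section{Heuristic Explanation of the Exponents}

This appendix is informal and is not used in the proofs. As computed in \cite{MN}, holding the string in a smooth profile of size $R$ costs about $R^2/J^3$ per unit time. Flory's argument compares this with $\beta J^2/R^d$, the energy of a mass $J$ spread evenly over a ball of radius $R$. For $d=2$ this gives $R=J^{5/4}$.

The term $\beta J^2/R^d$ counts encounters between distant parts of the chain. A straight chain has none of these. It does have encounters between nearby monomers, and their frequency depends on the local slope $v\approx R/J$.

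With a mollified interaction and a large slope, each monomer interacts with a piece of the chain of length about $1/|v|$. The energy is then $\beta J/|v|=\beta J^2/R$ in every dimension. This is far larger than Flory's term, and it leads to $R^3\approx\beta J^5$.

With a point interaction, the energy per unit length of a Brownian path with drift $v$ is formally
\[
2\int_0^\infty(\pi s)^{-d/2}e^{-|v|^2s}ds .
\]
Up to an infinite constant, this equals $-\frac4\pi\log|v|$ for $d=2$ and $-\frac4\pi|v|$ for $d=3$. These functions are unbounded below, which explains why the renormalized chain stretches more than the mollified one. Minimizing $R^2/J^3-\beta J\log(R/J)$ gives $R\approx\beta^{1/2}J^2$, and minimizing $R^2/J^3-\beta R$ gives $R\approx\beta J^3$.

\end{document}
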